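\documentclass[a4paper,12pt,twoside]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title[Harmonic maps into spheres and their moduli]{Harmonic maps of finite uniton number into spheres and their moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an arbitrary compact Riemann surface of genus $g$. We prove that the linearly full harmonic maps $M\to S^{2m}$ of finite uniton number and area $4\pi d$ form two irreducible varieties of complex dimension $2d+m^2(1-g)$, exchanged by the antipodal map, once $d$ exceeds an explicit bound depending only on $g$ and $m$. For the two-sphere, where the dimension was found by Fern\'andez, we obtain irreducibility for every possible area. As an application, we show that for $m\geq 3$ the conformal minimal embeddings form a connected, open and dense subset of each of these varieties.
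\end{abstract}

\maketitle

\section{Introduction}

Uhlenbeck \cite{Uh} described harmonic maps from a Riemann surface $M$ to a compact Lie group by means of holomorphic curves in the loop group. When the loops can be taken to be algebraic, the map has \emph{finite uniton number}. This is automatic on the two-sphere. Burstall and Guest \cite{BG}, and later Correia and Pacheco \cite{CP}, sorted such maps into finitely many classes, labelled by \emph{canonical elements}. These classifications tell us how each map is built. They do not tell us how many parameters the maps of a given energy depend on, or how many families they form.

The oldest instance of this question is that of spheres. Here only one canonical element occurs, and the maps of finite uniton number are the \emph{isotropic}, or \emph{superminimal}, maps of Calabi \cite{Ca1,Ca2}. A nonconstant one spans a sphere of even dimension $2m$, and for compact $M$ its area is $4\pi d$ with $d$ an integer. Suppose first that $M=S^2$. Verdier \cite{Ve} and Loo \cite{Lo} determined the irreducible components of the moduli space for $m=2$. Kotani \cite{Ko} and Guest and Ohnita \cite{GO} proved, for target spheres of dimension at least three, that the space of all harmonic two-spheres of a given area, full or not, is connected. Bolton and Woodward \cite{BW} conjectured that the linearly full maps depend on $2d+m^2$ complex parameters, and this was proved by Fern\'andez \cite{Fe}.

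Much less is known in positive genus $g$. Bryant \cite{Br} showed that every compact Riemann surface admits a superminimal immersion in $S^4$, and Hano \cite{Ha} extended this to $S^{2m}$. For $m=2$ and large $d$, Chi and Mo \cite{CM} proved that each component of the space of twistor lifts has dimension between $2d-4g+4$ and $2d-g+4$. Chi \cite{Ch} found, for infinitely many $d$, at least one component of the smaller dimension. Recently Caniato \cite{Can} constructed high-dimensional families of arbitrary genus in spheres, and pointed out that generic embeddedness is not known even for linearly full minimal two-spheres in $S^{2m}$, $m\geq3$.

In this paper we answer the question for every $M$, every $m$ and all large areas. We prove in Theorem \ref{main} that, for $d\geq 10^5m^6(g+1)^6$, the linearly full harmonic maps $M\to S^{2m}$ of finite uniton number and area $4\pi d$ form, up to the antipodal map, \emph{a single irreducible variety, of dimension}
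$$2d+m^2(1-g).$$
Some lower bound on $d$ is necessary, although ours is surely far from sharp. For $M=S^2$ we prove irreducibility for all possible areas (Theorem \ref{sphere}); to our knowledge this is new for $m\geq 3$. In Section \ref{emb} we deduce that, for $m\geq3$, the general member is an embedding. Thus every compact Riemann surface has linearly full superminimal embeddings in $S^{2m}$ of area $4\pi d$ for every large $d$, and, up to the antipodal map, any two of the same area are isotopic through conformal minimal embeddings.

We start, as Fern\'andez does in genus zero, from coordinates on the big Bruhat cell of the twistor space and from the residues of the resulting meromorphic functions. The new ingredient is Proposition \ref{dominant}. It says that a large number of poles, placed anywhere, can be used to put all the data seen by a few other poles, periods included, in general position. The problem is thereby reduced to one of symplectic linear algebra, whose size does not depend on $d$.

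\section{The twistor space of $S^{2m}$}

We begin with the known results that will be used. Throughout, $M$ is a compact connected Riemann surface of genus $g$, with canonical bundle $K$. Dimensions are complex unless we say otherwise, and irreducible varieties are nonempty.

Let $V=\C^{2m+1}$ carry the standard symmetric bilinear form, to which $\perp$ will refer, and set $G=SO(2m+1,\C)$. The \emph{twistor space} $Z$ is the $G$-homogeneous variety of isotropic $m$-planes $U\subset V$. The twistor projection $\pi:Z\to S^{2m}$ sends $U$ to the real unit vector orthogonal to $U\oplus\overline U$ that is singled out by the orientation. The fibre over $e$ is one of the two families of isotropic $m$-planes in $e^\perp$. In particular,
\begin{equation}\label{parity}
\pi(U)=\pi(U')\quad\Longrightarrow\quad m-\dim(U\cap U')\ \text{is even}.
\end{equation}

We regard a holomorphic map $U:M\to Z$ as a subbundle of $M\times V$. It is \emph{horizontal} if $\frac{\partial}{\partial z}U\subseteq U^\perp$, and \emph{full} if no nonzero vector lies in every $U(z)$. Its \emph{degree} is the integer $\frac12\deg U^*$. Horizontal curves correspond to the extended solutions $\lambda^{-1}U+U^\perp+\lambda H_+$, which belong to the canonical element $H_m$ of $SO(2m+1)$; see \cite[\S 6.1]{CP}.

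\begin{thm}\cite{Ca1,Ca2,CP,EW}\label{calabi}
The linearly full harmonic maps $M\to S^{2m}$ of finite uniton number are the maps $\varphi=\pm\pi\circ U$, with $U$ a full horizontal curve. Off a finite set, $U$ is spanned by the derivatives $\partial^j\varphi/\partial\bar z^j$, $1\leq j\leq m$. The map $\varphi$ is weakly conformal and has the same branch points as $U$. Its area is $4\pi d$, where $d$ is the degree of $U$.
\end{thm}

Denote by $\cX_d$ the quasi-projective variety of full horizontal curves $M\to Z$ of degree $d$. The space of linearly full harmonic maps of finite uniton number and area $4\pi d$ is then the disjoint union of two copies of $\cX_d$. This identification respects the $C^\infty$ topology. Indeed, convergence of the maps $\varphi$ implies convergence of their lifts off a finite set, and no bubbles form because the degree is preserved.

\begin{thm}\cite{Ba,Fe}\label{known}
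Let $M=S^2$. If $d=\frac12m(m+1)$, then $\cX_d$ is a single $G$-orbit, whose members are the osculating curves of rational normal curves in $\PP(V)$. For every $d\geq\frac12m(m+1)$ we have $\dim\cX_d=2d+m^2$.
\end{thm}

Theorem \ref{known} is needed only in Section \ref{genuszero}. For the rest of the paper we set
$$c=gm^2+\tfrac12m(m+1).$$

\section{The big cell and meromorphic data}

Write $V=\C^m\oplus\C\oplus\C^m$, in such a way that the bilinear form becomes
$$\big((\mathbf a,s,\mathbf b),(\mathbf a',s',\mathbf b')\big)=2ss'-\mathbf a^T\mathbf b'-\mathbf b^T\mathbf a'.$$
The stabilizer $P\subset G$ of the last summand is connected, of dimension $m^2+\frac12m(m+1)$. The big cell of $Z$ consists of the subspaces
\begin{equation}\label{cell}
U=\big\{\big(\mathbf a,\ \alpha^T\mathbf a,\ (\alpha\alpha^T+\tau)\mathbf a\big)\,|\,\,\mathbf a\in\C^m\big\},
\end{equation}
where $\alpha\in\C^m$ and $\tau$ is a skew-symmetric matrix. Its complement is the Schubert divisor $\Theta$. The determinant of the projection of $U$ to the first summand is a section of $\det U^*$ with divisor $2\Theta$. A curve in the big cell is horizontal if and only if
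\begin{equation}\label{hor}
d\tau_{ab}=\alpha_a\,d\alpha_b-\alpha_b\,d\alpha_a .
\end{equation}
The group $P$ acts through linear changes of $\alpha$ and through the translations
$$(\alpha,\tau)\mapsto(\alpha+\alpha^0,\ \tau+\alpha^0\alpha^T-\alpha(\alpha^0)^T+\tau^0).$$

Let $D=x_1+\ldots+x_d$ be a reduced divisor on $M$, and put $L(D)=H^0(\cO(D))/\C$. Denote by $Y(D)$ the variety of $m$-dimensional subspaces $A\subseteq L(D)$ such that
\begin{itemize}
\item[a)] $f\,df'$ is the differential of a meromorphic function, for all $f,f'\in A$;
\item[b)] every $x_i$ is a pole of some element of $A$.
\end{itemize}
Let $\cY_d$ be the variety of all pairs $(D,A)$ with $A\in Y(D)$.

Given a coordinate $u$ centred at $x_i$, we define linear forms $\rho_i,\beta_i$ on $L(D)$ by
$$f=\rho_i(f)u^{-1}+\mathrm{const}+\beta_i(f)u+O(u^2).$$
Then
\begin{equation}\label{res}
\Res_{x_i}f\,df'=\rho_i(f)\beta_i(f')-\beta_i(f)\rho_i(f').
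\end{equation}
Hence each $A\in Y(D)$ determines $\ell=(\ell_1,\ldots,\ell_d)\in\C^d$ by
\begin{equation}\label{ell}
\beta_i=\ell_i\rho_i\quad\text{on }A .
\end{equation}
We shall also use this equation with $\ell_i=\infty$, when it means $\rho_i=0$. A change of the coordinate $u$ changes $\ell_i$ by an affine transformation.

\begin{prop}\label{dictionary}
The curves $U$ for which $D=U^*\Theta$ is a reduced divisor form a dense open subset $\cX_d^\circ$ of $\cX_d$. The map
$$\cX_d^\circ\to\cY_d,\qquad U\mapsto\big(D,\mathrm{span}\{\alpha_1,\ldots,\alpha_m\}\big),$$
is a principal $P$-bundle. In particular, $\cX_d$ is irreducible of dimension $2d+m^2(1-g)$ if and only if $\cY_d$ is irreducible of dimension $2d-c$.
\end{prop}

\begin{proof}
By Kleiman's theorem \cite{Kl}, a general $G$-translate of any curve in $Z$ meets $\Theta$ transversally. Since $G$ is connected, $\cX_d^\circ$ is dense.

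Take $U\in\cX^\circ_d$. The entries of $\alpha\alpha^T+\tau$ are quotients of Pl\"ucker coordinates by a section with divisor $2D$. The diagonal entries are $\alpha_a^2$, so $\alpha$ has at most simple poles. If $\alpha$ is regular at a point, then so is $\tau$, by \eqref{hor}, and the point is not in $D$. This gives b), and a) follows from \eqref{hor}. If $\alpha^T\mathbf a$ is constant for a fixed $\mathbf a$, then \eqref{hor} shows that the whole vector in \eqref{cell} is constant. Thus $U$ is full if and only if the $\alpha_a$ are linearly independent modulo constants.

Conversely, take $A\in Y(D)$. Choose functions $\alpha_a$ representing a basis, and a solution $\tau$ of \eqref{hor}. The group $P$ permutes these choices simply transitively. To study \eqref{cell} near $x_i$, we may assume that $\alpha_1=u^{-1}+O(1)$ and that $\alpha_2,\ldots,\alpha_m$ vanish at $x_i$. By \eqref{ell} they vanish to second order, so $\tau$ is regular. Let $\mathbf u_a$ be the vector in \eqref{cell} given by the standard basis vector $\mathbf a=\mathbf e_a$. Then $u^2\mathbf u_1,\mathbf u_2,\ldots,\mathbf u_m$ are regular and independent at $x_i$, where the first takes the value $(0,0,\mathbf e_1)$. Hence the determinant of the projection vanishes to order exactly two, and $U^*\Theta=D$. The construction depends holomorphically on parameters, which gives local triviality.
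\end{proof}

The inequality in the next lemma goes back to Calabi \cite{Ca1}.

\begin{lem}\label{bound}
If $\cX_d\neq\emptyset$, then $m(m+1)\leq 2d$. Moreover, for $U\in\cX_d$ and general $p,q\in M$, we have $U(p)\cap U(q)=0$.
\end{lem}

\begin{proof}
Assume $U\in\cX_d^\circ$ and take $q\notin D$, with local coordinate $u$. Using $P$, arrange that $\tau(q)=0$ and $\alpha_a=u^{n_a}+\ldots$, with $0<n_1<\ldots<n_m$. Then
$$(\alpha\alpha^T+\tau)_{ab}=2\int_q\alpha_a\,d\alpha_b=\frac{2n_b}{n_a+n_b}u^{n_a+n_b}+\ldots$$
The Cauchy determinant $\det\big(1/(n_a+n_b)\big)$ is nonzero. So $\det(\alpha\alpha^T+\tau)$ vanishes at $q$ to order exactly $2\sum n_a\geq m(m+1)$. It is a quotient of two sections of $\det U^*$, and hence has at most $2d$ zeros. If it is finite and nonzero at $p\notin D$, then $U(p)\cap U(q)=0$.
\end{proof}

\section{Isotropic subspaces in general position}

We now isolate the linear algebra contained in the definition of $Y(D)$. For $k\geq g+m$, give $\C^{2k}$ coordinates $(\rho_i,\beta_i)$ and the symplectic form $\langle\cdot,\cdot\rangle=\sum\rho_i\wedge\beta_i$. A \emph{datum} is a triple $\delta=(E,\omega,\mu)$, where $E\subset\C^{2k}$ is an isotropic subspace of dimension $k-g$, $\omega=(\omega_1,\ldots,\omega_{2g})$ is a list of skew forms on $E$, and $\mu\in E^*$. The data form a smooth irreducible variety $\cD_k$.

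For $\ell\in(\PP^1)^k$, let $\Lambda_\ell$ be the Lagrangian subspace given by the equations $\beta_i=\ell_i\rho_i$. Let $\cN$ be the set of $m$-planes $A$ that lie in some $\Lambda_\ell$ and on which no $\rho_i$ vanishes identically. The map $A\mapsto(\ell,\rho(A))$ identifies $\cN$ with an open subset of $\C^k\times G_m(\C^k)$, of dimension $\nu=k+m(k-m)$. Define
$$Y(\delta)=\{A\in\cN\,|\,\,A\subseteq E,\ \omega|_A=0\},\qquad \cI=\{(A,\delta)\,|\,\,A\in Y(\delta)\}.$$

For a fixed isotropic $b$-plane $B$, with $b\leq k-g$, the subspaces $E\supseteq B$ form the isotropic Grassmannian of the symplectic reduction by $B$. This has codimension $b(k+g)-\frac12b(b-1)$ among all $E$. So $\cI$ is a bundle over $\cN$ with smooth irreducible fibres, and its codimension in $\cN\times\cD_k$ is
\begin{equation}\label{codim}
e=m(k+g)-\tfrac12m(m-1)+gm(m-1)=\nu-(k-c).
\end{equation}

Data arise from $M$ as follows. Let $D$ be reduced, of degree $d\geq\max\{2g-1,g+m\}$. Let $F=p+q$ be an effective divisor disjoint from $D$. Choose closed one-forms $\chi_1,\ldots,\chi_{2g}$ which vanish near $D\cup F$ and represent a basis of $H^1(M,\C)$. On $L(D)$, set
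\begin{equation}\label{forms}
\omega_j(f,f')=\int_M\chi_j\wedge f\,df',\qquad
\mu_F(f)=\begin{cases}f(p)-f(q)&\text{if }p\neq q,\\ \frac{df}{dz}(p)&\text{if }p=q.\end{cases}
\end{equation}
By Stokes' theorem, the $\omega_j$ are well defined and skew. A form $f\,df'$ without residues is exact if and only if all $\omega_j(f,f')$ vanish. By Riemann--Roch and \eqref{res}, the forms $(\rho_i,\beta_i)$ embed $L(D)$ in $\C^{2d}$ as an isotropic subspace of dimension $d-g$. We obtain a datum $\delta\in\cD_d$ with $Y(\delta)=Y(D)$, which locally depends holomorphically on $D$. Since $\cI$ is locally defined by $e$ equations, \eqref{codim} gives the following.

\begin{lem}\label{lower}
For $d\geq\max\{2g-1,g+m\}$, every component of $Y(D)$ has dimension at least $d-c$, and every component of $\cY_d$ has dimension at least $2d-c$.
\end{lem}

The data which arise in this way are very special. For general data we can say much more.

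\begin{prop}\label{generic}
Let $k\geq(g+2)m^2$ and let $\delta\in\cD_k$ be general. Then $Y(\delta)$ is irreducible of dimension $k-c$, and the subset where $\mu|_A=0$ has dimension at most $k-c-m$.
\end{prop}

\begin{proof}
As in the usual proof of Bertini's irreducibility theorem \cite{Jo}, we study pairs of points in the same fibre. The hypothesis implies $k-c\geq m$, $k\geq 2m^2$ and $k-g\geq 2m$.

Let $\cI^\circ\subset\cI$ be the open set on which $E\cap\Lambda_\ell=A$ and any $m$ of the forms $\rho_i$ are independent on $A$. It is nonempty, because in the reduction by $A$ a general isotropic subspace $E/A$ meets the Lagrangian $\Lambda_\ell/A$ trivially. Every component of a fibre $\cI^\circ_\delta$ has dimension at least $k-c\geq m$.

Fix $A\in\cI^\circ_\delta$. If $A'\in\cI_\delta^\circ$ meets $A$ nontrivially, then $\ell'_i=\ell_i$ for all but at most $m-1$ indices. Since $A'$ is determined by $\ell'$, these $A'$ form a set of dimension less than $m$. Therefore
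$$T=\{(A,A',\delta)\,|\,\,A,A'\in\cI^\circ_\delta,\ A\cap A'=0\}$$
is dense in $\cI^\circ_\delta\times\cI^\circ_\delta$ for each $\delta$.

We claim that $\dim T\leq\dim\cD_k+2(k-c)$, and that $T$ has at most one component of this dimension. For a point of $T$, the $2m$-plane $A\oplus A'$ is isotropic, which means that
\begin{equation}\label{orth}
\sum_{i=1}^k(\ell_i'-\ell_i)\,\rho_i|_A\otimes\rho_i|_{A'}=0 .
\end{equation}
Given such a pair, the data with $A,A'\in Y(\delta)$ form an irreducible variety of codimension
$$2m(k+g)-m(2m-1)+2gm(m-1)=2e-m^2 .$$
Suppose first that the $k$ tensors $\rho_i|_A\otimes\rho_i|_{A'}$ span $A^*\otimes A'^*$. This is an open condition on $(\rho(A),\rho(A'))$, under which \eqref{orth} consists of $m^2$ independent linear equations in $(\ell,\ell')$. So these pairs lie in an irreducible variety of dimension $2\nu-m^2$. By \eqref{codim}, the part of $T$ above them lies in an irreducible variety of dimension $\dim\cD_k+2(k-c)$.

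If the tensors do not span, then all $k$ pairs $(\rho_i|_A,\rho_i|_{A'})$ are annihilated by one nonzero bilinear form. Up to scale, this form depends on $m^2-1$ parameters. Such pairs $(A,A')$ thus form a set of dimension at most $2\nu-k+m^2-1<2\nu-m^2$. The claim follows.

Let $r\geq k-c$ be the dimension of a general nonempty fibre $\cI_\delta^\circ$. Then
$$\dim T\geq\dim\cI+r=\dim\cD_k+(k-c)+r.$$
Hence $r=k-c$, and $\cI\to\cD_k$ is dominant. If the general fibre were reducible, the pairs in the same component and the pairs in different components would give two components of $T$ of maximal dimension. So $\cI^\circ_\delta$ is irreducible for general $\delta$. It is then dense in $Y(\delta)$, because $\cI$ is irreducible. Finally, the condition $\mu|_A=0$ has codimension $m$ in $\cI$, which gives the last assertion.
\end{proof}

\section{Poles with small residues}

Split a reduced divisor as
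$$D=D_0+x_1+\ldots+x_n,\qquad D_0=y_1+\ldots+y_k,\qquad k\geq\max\{2g,g+m,2\},$$
and fix $F$, $\omega_j$ and $\mu_F$ as in \eqref{forms}. In this section $\rho_i,\beta_i$ refer to the point $x_i$. We collect the corresponding forms at $y_1,\ldots,y_k$ in a map $\iota:L(D)\to\C^{2k}$. For $t\in\C^n$, set
$$L_t=\{f\in L(D)\,|\,\,\rho_i(f)=t_i\beta_i(f)\text{ for }1\leq i\leq n\}.$$
We have $L_0=L(D_0)$. Hence, for $t$ in a Zariski neighbourhood of $0$, these $n$ equations are independent, $\dim L_t=k-g$, and $\iota$ is injective on $L_t$. For $f,f'\in L_t$, the form $f\,df'$ has no residue at any $x_i$. So $\iota L_t$ is isotropic, by the residue theorem. Restricting the forms \eqref{forms} to $L_t$, we obtain a rational map
$$\C^n\dashrightarrow\cD_k,\qquad t\mapsto\delta(t)=(\iota L_t,\omega,\mu_F).$$

\begin{prop}\label{dominant}
If $n\geq 20k^3$, this map is dominant, whatever the positions of the points.
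\end{prop}

\begin{proof}
Choose a meromorphic function $\zeta$ with polar divisor $D_0$. Let $R$ be the sum of $F$ and the divisor of zeros of $d\zeta$, so that $\deg R=2k+2g\leq 3k$. We discard the points $x_i$ that lie in $R$, by setting $t_i=0$. We may then assume that $n\geq20k^3-3k$ and that $u=\zeta-\zeta(x_i)$ is the chosen coordinate at $x_i$.

Suppose that the map is not dominant. Fix any $s\in\C^n$ and put $t=\eps s$, with $\eps$ small. We shall show that $s$ satisfies a system of equations taken from a family of bounded dimension.

\smallskip
\emph{Step 1: a covector.} Choose a basis $f_1,\ldots,f_{k-g}$ of $L_t$, holomorphic in $\eps$. Our map lifts to a map from the pairs ($t$, basis of $L_t$) to the pairs (datum, basis of $E$), and the lift is nowhere a submersion. Along our curve there is therefore a covector which annihilates the image of the differential. As $\eps$ is a single variable, we can choose it holomorphic in $\eps$ and nonzero at $\eps=0$.

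A tangent vector to the source is a list $(\dot t,\dot f_a)$, with $\dot t\in\C^n$ arbitrary, $\dot f_a\in L(D)$, and
\begin{equation}\label{tangent}
(\rho_i-t_i\beta_i)(\dot f_a)=\dot t_i\,\beta_i(f_a).
\end{equation}
A datum with a basis is recorded by the quantities $\iota f_a$, $\mu_F(f_a)$ and $\omega_j(f_a,f_b)$. So the value of our covector on the image of $(\dot t,\dot f_a)$ is $\sum_a\Phi_a(\dot f_a)$, where
$$\Phi_a(f)=\langle\iota f,v_a\rangle+v'_a\,\mu_F(f)+\sum_b\int_M\eta_{ab}\wedge f\,df_b .$$
Here $v_a\in\C^{2k}$, $v'_a\in\C$, and $\eta$ is a skew-symmetric matrix of linear combinations of the $\chi_j$. All of these are holomorphic in $\eps$. Because $E$ is isotropic, coefficients of the form
\begin{equation}\label{trivial}
\eta=0,\qquad v'_a=0,\qquad v_a=\sum_bS_{ab}\,\iota f_b\quad(S\text{ skew-symmetric})
\end{equation}
represent the zero covector. Hence \eqref{trivial} does not hold at $\eps=0$.

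Taking $\dot t=0$ in \eqref{tangent}, we see that each $\Phi_a$ vanishes on $L_t$. Thus there are unique numbers $b_{ai}$, holomorphic in $\eps$, with
\begin{equation}\label{relation}
\Phi_a+\sum_ib_{ai}(\rho_i-t_i\beta_i)=0\quad\text{on }L(D).
\end{equation}
Taking $\dot t$ arbitrary, we then get
\begin{equation}\label{critical}
\sum_ab_{ai}\,\beta_i(f_a)=0\quad\text{for all }i.
\end{equation}

\smallskip
\emph{Step 2: dual differentials.} For each $a$ there is a smooth $(1,0)$-form $\theta_a$ on $M\setminus(D\cup F)$, meromorphic near $D\cup F$, with the following properties:
\begin{itemize}
\item[(i)] $d\theta_a=2\pi\sqrt{-1}\sum_b\eta_{ab}\wedge df_b$;
\item[(ii)] at each point of $D$ we have $\theta_a=(-\rho u^{-2}+\beta+O(u))\,du$, where $(\rho,\beta)$ is the $j$-th pair of components of $v_a$ at $y_j$, and is $(t_ib_{ai},b_{ai})$ at $x_i$;
\item[(iii)] the poles of $\theta_a$ off $D$ are bounded by $F$, and the residues of $f\theta_a$ on $F$ add up to $v'_a\mu_F(f)$ for every $f$ holomorphic near $F$.
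\end{itemize}
Indeed, the obstruction to this $\bar\partial$-problem lies in $H^1(K(-D))=H^0(\cO(D))^*$. Its value on $f$ is
$$\sum\Res(f\theta_a)+\frac{1}{2\pi\sqrt{-1}}\int_Mf\,d\theta_a,$$
computed from the prescribed data. This is the left-hand side of \eqref{relation} applied to $f$, so it vanishes. The solution is unique, since $H^0(K(-D))=0$. It depends linearly on data from a fixed finite-dimensional space, and so it is holomorphic in $\eps$.

\smallskip
\emph{Step 3: a symmetric kernel.} On a small disc write $2\pi\sqrt{-1}\,\eta=dH$, with $H$ skew-symmetric. Near $D\cup F$ take $H=0$. By (i), the forms $\tilde\theta_a=\theta_a-\sum_bH_{ab}\,df_b$ are meromorphic. For $z,z'$ in the disc, define
$$\xi(z,z')=\sum_a\Big(\frac{\tilde\theta_a}{d\zeta}(z)\,\frac{df_a}{d\zeta}(z')+\frac{df_a}{d\zeta}(z)\,\frac{\tilde\theta_a}{d\zeta}(z')\Big).$$
Adding a constant skew-symmetric matrix to $H$ does not change $\xi$. Hence, if $\partial'$ denotes $d/d\zeta$ acting on the second variable,
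$$\sigma_r(z)=\frac1{r!}\big((\partial')^r\xi\big)(z,z),\qquad r\geq0,$$
are meromorphic functions on the whole of $M$, and they depend holomorphically on $\eps$. They are regular on $D_0$, where $d\zeta$ has double poles. Away from the points $x_i$, the poles of $\sigma_r$ are bounded by $(2r+2)R$.

We claim that, at $\eps=0$, some $\sigma_r$ with $r<2k$ is nonzero. Locally, $\xi$ lies in the tensor square of a space of functions of dimension at most $2k$. The Wronskian of a basis of this space is not identically zero. So, if the claim fails, $\xi$ vanishes on every disc. The $df_a$ are linearly independent, and it follows that $\tilde\theta_a=\sum_bC_{ab}\,df_b$ with $C$ constant and skew-symmetric. The matrices $S=H+C$ satisfy $\theta_a=\sum_bS_{ab}\,df_b$. On overlaps they differ by constant matrices annihilating $(df_b)$, so they agree. Thus $\eta$ is exact, hence zero, and $S$ is constant. Now (ii) and (iii) give \eqref{trivial}, a contradiction.

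Write $\ord$ for the order of vanishing in $\eps$, and set
$$w=\min_{r\geq0}\,(2\ord\sigma_r+r).$$
By the claim, $w<2k$. Since $\xi$ is symmetric, each $\sigma_r$ with $r$ odd is a linear combination of $\zeta$-derivatives of $\sigma_0,\ldots,\sigma_{r-1}$. The minimum is therefore attained only for even $r$. So $w$ is even, and the meromorphic functions
$$Q_l=\lim_{\eps\to0}\eps^{\,l-w/2}\sigma_{2l},\qquad l\geq 0,$$
are not all zero. They vanish for $l\geq k$.

\smallskip
\emph{Step 4: expansion at $x_i$.} Near $x_i$, each of the functions $df_a/d\zeta$ and $\theta_a/d\zeta$ has the form $\gamma(u)-t_i\gamma(0)u^{-2}$, with $\gamma$ holomorphic in $(u,\eps)$. Let $h(u,u')$ be the symmetric kernel built from these functions $\gamma$ in the same way as $\xi$. Equation \eqref{critical} says that $h(0,0)=0$. If we write $\psi(u)=h(0,u)=\sum_r\psi_ru^r$, then $\psi_0=0$ and
$$\xi(u,u')=h(u,u')-t_i\frac{\psi(u')}{u^2}-t_i\frac{\psi(u)}{u'^2}.$$
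Consequently,
\begin{equation}\label{sigma}
\sigma_r(u)=\frac{\big((\partial')^rh\big)(u,u)}{r!}-t_i\frac{\psi^{(r)}(u)}{r!\,u^2}-t_i(-1)^r(r+1)\frac{\psi(u)}{u^{r+2}}.
\end{equation}
The constant term of this Laurent series is
$$\sigma_{r,0}=\psi_r-\kappa_rt_i\psi_{r+2},\qquad\kappa_r=\binom{r+2}{2}+(-1)^r(r+1)>0 .$$
By iteration we obtain the following identity of formal power series in $\eps$:
\begin{equation}\label{psi}
\psi_r=\sum_{l\geq0}\kappa_r\kappa_{r+2}\cdots\kappa_{r+2l-2}\,(\eps s_i)^l\,\sigma_{r+2l,0}.
\end{equation}
Cauchy's formula gives $2\ord\sigma_{r,0}\geq 2\ord\sigma_r\geq w-r$. So \eqref{psi} yields $2\ord\psi_r\geq w-r$ for every $r$.

The polar part of \eqref{sigma} involves only the products $t_i\psi_j$ with $j\leq r+1$. These satisfy $2\ord(t_i\psi_j)\geq w-r+1$. Hence every $Q_l$ is regular at $x_i$, and
$$Q_l\in H^0(\cO(4kR)).$$
Now take $r=0$ in \eqref{psi} and use $\psi_0=0$. The coefficient of $\eps^{w/2}$ gives
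\begin{equation}\label{poly}
\sum_{l=0}^{k-1}\kappa_0\kappa_2\cdots\kappa_{2l-2}\,Q_l(x_i)\,s_i^l=0\qquad(1\leq i\leq n).
\end{equation}

\smallskip
\emph{Step 5: counting parameters.} We have shown that every $s\in\C^n$ satisfies \eqref{poly} for some nonzero $(Q_0,\ldots,Q_{k-1})\in H^0(\cO(4kR))^k$. This space has dimension at most $k(12k^2+1)$. A nonzero $Q_l$ has at most $12k^2$ zeros. So, for a fixed nonzero list, \eqref{poly} confines all but at most $12k^2$ of the coordinates $s_i$ to finite sets. It follows that $n\leq12k^3+12k^2+k$. Since $k\geq2$, this contradicts $n\geq20k^3-3k$.
\end{proof}

\section{Moduli of harmonic maps into $S^{2m}$}

\subsection{Surfaces of arbitrary genus}

To apply Proposition \ref{dominant} to a subvariety of $Y(D)$, we need to know that most of the functions $\ell_i$ in \eqref{ell} vary freely on it.

\begin{lem}\label{free}
Let $W\subseteq Y(D)$ be an irreducible subvariety with $\dim W\geq d-c-2$. Then, after omitting at most $8m^2(g+1)^2$ of them, the functions $\ell_1,\ldots,\ell_d$ are algebraically independent on $W$.
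\end{lem}

\begin{proof}
Let $(\ell_j)_{j\in J}$ be a maximal algebraically independent subfamily, and put $r=d-|J|$. Let $h$ be the general value of $\dim(L(D)\cap\Lambda_\ell)$ on $W$. Since $A\subseteq L(D)\cap\Lambda_\ell$, we have $\dim W\leq d-r+mh$. Thus
$$r\leq c+2+mh.$$

The closure of $\ell(W)$ in $(\PP^1)^d$ projects onto $(\PP^1)^J$. It therefore contains a point with $\ell_j=\infty$ for all $j\in J$. At this point $B=L(D)\cap\Lambda_\ell$ has dimension at least $h$, by semicontinuity. Its elements have poles only at the remaining $r$ points, and the forms $f\,df'$, with $f,f'\in B$, have no residues.

Let $B'\subseteq B$ be maximal among the subspaces isotropic for all the $\omega_j$, and let $b=\dim B'$. By maximality, $B'$ is the intersection of its $2g$ orthogonal complements. Hence $h\leq(2g+1)b$. If $b>0$, then Proposition \ref{dictionary} and Lemma \ref{bound}, with $b$ in place of $m$, give $b(b+1)\leq2r$. Therefore
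$$r\leq c+2+m(2g+1)\sqrt{2r}\leq c+2+\tfrac r2+m^2(2g+1)^2 .$$
Since $c\leq(g+1)m^2$, this implies $r\leq8m^2(g+1)^2$.
\end{proof}

\begin{prop}\label{fixedD}
Let $D$ be any reduced divisor of degree $d\geq10^5m^6(g+1)^6$. Then $Y(D)$ is either empty or irreducible of dimension $d-c$. For every effective divisor $F$ of degree two disjoint from $D$, the subset of $Y(D)$ where $\mu_F|_A=0$ has dimension at most $d-c-\min\{m,3\}$.
\end{prop}

\begin{proof}
Put $k=16m^2(g+1)^2$ and $n=d-k$, so that $n\geq20k^3$. Let $W$ and $W'$ be components of $Y(D)$. By Lemmas \ref{lower} and \ref{free}, we can write $D=D_0+x_1+\ldots+x_n$ in such a way that both $W$ and $W'$ dominate $\C^n$ under $t=(1/\ell_1,\ldots,1/\ell_n)$.

For general $t$, the map $\iota$ identifies the fibre of $Y(D)$ over $t$ with an open subset of $Y(\delta(t))$. This subset is defined by requiring that every $x_i$ actually be a pole. By Propositions \ref{dominant} and \ref{generic}, $Y(\delta(t))$ is irreducible of dimension $k-c$. The fibres of $W$ and $W'$ have dimension at least $d-c-n=k-c$, so both are dense in it. Hence $W=W'$ and $\dim W=d-c$.

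Now let $W$ be a component of the subset $\mu_F|_A=0$, with $\dim W\geq d-c-2$. Split $D$ as before. By the last assertion of Proposition \ref{generic}, the general fibre of $W$ has dimension at most $k-c-m$. Thus $\dim W\leq d-c-m$.
\end{proof}

\begin{thm}\label{main}
Let $M$ be any compact Riemann surface of genus $g$, let $m\geq1$, and let $d\geq10^5m^6(g+1)^6$. Then $\cX_d$ is irreducible, of dimension $2d+m^2(1-g)$. Consequently, the linearly full harmonic maps $M\to S^{2m}$ of finite uniton number and area $4\pi d$ form two disjoint irreducible varieties of this dimension, exchanged by $\varphi\mapsto-\varphi$.
\end{thm}

\begin{proof}
By Lemma \ref{lower} and Proposition \ref{fixedD}, every component of $\cY_d$ has dimension $2d-c$, dominates the space of divisors, and contains the whole of $Y(D)$ for general $D$. So $\cY_d$ has at most one component. In view of Proposition \ref{dictionary} and Theorem \ref{calabi}, it remains to show that $\cY_d\neq\emptyset$.

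Take $k$ and $n$ as in the previous proof, and fix $D_0$. Let both the points $x_i$ and the conditions $\rho_i=t_i\beta_i$ vary. They form an irreducible parameter space, on which the symmetric group $\mathfrak S_n$ acts. Over it, consider the variety of $m$-planes $A\subseteq L_t$ that satisfy a) and have poles at all the points of $D_0$. Its general fibre is irreducible, by Propositions \ref{dominant} and \ref{generic}. Hence it has exactly one dominant component $W$, and $W$ is $\mathfrak S_n$-invariant.

Suppose that $\rho_i|_A$ vanishes identically on $W$ for some $i$. By symmetry it does so for all $i$. At a general point we have $t_i\neq0$, so $\beta_i|_A=0$ too. For $0\neq f\in A$, the differential $df\in H^0(K(2D_0))$ then has $n>2k+2g-2$ zeros, which is impossible. So a general point of $W$ satisfies b), and gives a point of $\cY_d$.
\end{proof}

\begin{rem}
For $m=2$, the horizontal curves of positive degree in $Z=\C P^3$ which are not full are the branched covers of horizontal lines. For large $d$ they form a closed irreducible set of dimension $2d-g+4$. Hence the space studied by Chi and Mo \cite{CM} has exactly two irreducible components, whose dimensions are the two extremes of their estimate.
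\end{rem}

\begin{rem}
The dimension formula can fail for small $d$. If $M$ is hyperelliptic, a double cover of a curve of degree $\frac12m(m+1)$ from Theorem \ref{known} gives a point of $\cX_{m(m+1)}$. For large $g$, the formula would assign a negative dimension to this space.
\end{rem}

\subsection{The two-sphere}\label{genuszero}

In genus zero no lower bound is needed beyond that of Lemma \ref{bound}. We argue by lowering the degree, in the spirit of the induction in \cite{Fe}. The starting point is the following infinitesimal form of Barbosa's theorem.

\begin{lem}\label{rigid}
Let $M=S^2$, $d=\frac12m(m+1)$ and $U\in\cX_d$. Every first order deformation of $U$ as a horizontal curve is induced by the Lie algebra of $G$.
\end{lem}

\begin{proof}
By Theorem \ref{known}, $U=\mathrm{span}\{f,f',\ldots,f^{(m-1)}\}$ for a rational normal curve $f$. Let $\tilde U_m$ be a horizontal deformation over $\C[\eps]/(\eps^2)$, and put $\tilde U_{m+1}=\tilde U_m^\perp$. For $j=m,\ldots,2$, define $\tilde U_{j-1}$ as the kernel of the map $\tilde U_j\to(\tilde U_{j+1}/\tilde U_j)\otimes K$ given by differentiation. These maps are everywhere surjective, since they are so modulo $\eps$. Hence $\tilde U_1$ is a line subbundle deforming $f$, and its derivatives of order less than $m$ span $\tilde U_m$.

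Every deformation of a rational normal curve is projective. So $\tilde U_m=(1+\eps B)U$ for some $B\in\mathrm{End}(V)$. The symmetric form $\mathbf q=(B\cdot,\cdot)+(\cdot,B\cdot)$ vanishes on every $U(z)$. Thus the polynomial $\mathbf q(f(z),f(z'))$ vanishes to order at least $2m-1$ on the diagonal, and, being symmetric, to order at least $2m$. It has degree at most $2m$ in each variable, so it is a multiple of $(z-z')^{2m}$. The same holds for the form of $V$. Therefore $\mathbf q$ is a multiple of that form, and $B$ is skew up to a scalar.
\end{proof}

\begin{thm}\label{sphere}
For $M=S^2$ and every $d\geq\frac12m(m+1)$, the variety $\cX_d$ is irreducible. Thus the space of linearly full harmonic maps $S^2\to S^{2m}$ of area $4\pi d$ has exactly two irreducible components, exchanged by $\varphi\mapsto-\varphi$.
\end{thm}

\begin{proof}
Here $c=\frac12m(m+1)$. By M\"obius invariance we may assume that the poles lie in $\C$. An element of $L(D)$ is then $\sum\rho_i/(z-x_i)$, and $\beta_i=-\sum_{j\neq i}\rho_j/(x_i-x_j)^2$.

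Let $\Sigma_d$ be the scheme defined by \eqref{ell} in the variables $(x,\ell,A)$, where $x$ is an ordered list of $d$ distinct points of $\C$, $\ell\in(\PP^1)^d$ and $A\in G_m(\C^d)$. Let $\Sigma_d^\circ$ be the open subscheme on which every $x_i$ is a pole of $A$. By Proposition \ref{dictionary}, Theorem \ref{known} and Lemma \ref{lower}, it has pure dimension $2d-c$. We prove by induction that $\Sigma_d^\circ$ is generically smooth and that $\mathfrak S_d$ permutes its components transitively. This implies the theorem.

Let $d=c$. Transitivity follows from Theorem \ref{known}. The construction in the proof of Proposition \ref{dictionary} is valid over $\C[\eps]/(\eps^2)$, and $\alpha$ determines $(x,\ell,A)$ near a given point. So Lemma \ref{rigid} bounds the dimension of the Zariski tangent spaces of $\Sigma_c^\circ$ by $\dim G-\dim P=c$. Hence $\Sigma_c^\circ$ is smooth.

Let $d>c$, and let $W$ be a component of $\Sigma^\circ_d$. Denote by $h$ the general dimension of $L(D)\cap\Lambda_\ell$ on $W$. As there are no periods, this space satisfies a) and b). Theorem \ref{known}, with $h$ in place of $m$, gives
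$$\dim W\leq 2d-\tfrac12h(h+1)+m(h-m)=2d-c-\tfrac12(h-m)(h-m+1).$$
So $h=m$, and $A$ is generically determined by $(x,\ell)$. Since $\dim W>d$, some $\ell_i$ is nonconstant on a component of a fibre of $W$ over $x$. After a permutation, the closure $\overline W\subseteq\Sigma_d$ therefore meets $\{\ell_d=\infty\}$. The intersection has pure dimension $2d-c-1$.

If $x_i$ is not a pole of $A$, then either $\ell_i=\infty$, or $x_i$ is one of the finitely many common zeros of the differentials $df$, $f\in A$. In both cases $(x_i,\ell_i)$ contributes one parameter. The locus where exactly $j$ of the points are not poles thus has dimension at most $2(d-j)-c+j=2d-c-j$. Hence $j=1$ at a general point of $\overline W\cap\{\ell_d=\infty\}$.

Near such a point, the subscheme $\{\ell_d=\infty\}$ of $\Sigma_d$ is an open subscheme of $\Sigma_{d-1}^\circ\times\C$. By dimension, $\overline W$ contains a dense open subset of $W'\times\C$, for some component $W'$ of $\Sigma^\circ_{d-1}$. By induction, the subscheme is smooth of dimension $2d-c-1$ at a general point of $W'\times\C$. It is cut out of $\Sigma_d$ by one equation, so the tangent space of $\Sigma_d$ there has dimension at most $2d-c=\dim W$. Thus $\Sigma_d$ is smooth at that point. It follows that $\Sigma_d^\circ$ is generically smooth along $W$, and that $W$ is determined by $W'$. Since $W'$ is unique up to $\mathfrak S_{d-1}$, the induction is complete.
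\end{proof}

\section{Minimal embeddings}\label{emb}

In this section we assume that $d\geq\frac12m(m+1)$ if $g=0$, and that $d\geq10^5m^6(g+1)^6$ if $g>0$. So $\cX_d$ is irreducible.

\begin{lem}\label{twistoremb}
A general $U\in\cX_d$ is an immersion into $Z$ if $m\geq2$, and an embedding if $m\geq3$.
\end{lem}

\begin{proof}
Both properties are Zariski open. Suppose first that $g>0$. If $U$ is branched at $p$, take $F=2p$. If $U(p)=U(q)$ with $p\neq q$, take $F=p+q$. A general $G$-translate of $U$ lies in $\cX_d^\circ$ and has $D$ disjoint from $F$, and then $\mu_F|_A=0$. So, if the lemma were false, a general $(D,A)\in\cY_d$ would satisfy $\mu_F|_A=0$ for some $F$. For fixed $F$ this condition has codimension at least $\min\{m,3\}$, by Proposition \ref{fixedD}. But the divisors $2p$ depend on one parameter, and the divisors $p+q$ on two. This is a contradiction.

For $g=0$ and $m\geq 2$ it suffices to give one embedded curve of each degree. Take $\alpha_a=z^{n_a}$ and $\tau(0)=0$, where $1=n_1<\ldots<n_m$ and $\sum n_a=d$. The resulting curve is full, embeds $\C$ in the big cell, and sends $\infty$ to $\Theta$. It is equivariant under a one-parameter subgroup of the diagonal torus of $G$. As in Lemma \ref{bound}, $\det(\alpha\alpha^T+\tau)$ is a nonzero multiple of $z^{2d}$. So $U(z)$ lies in the opposite big cell for $z\in\C\setminus\{0\}$. By equivariance, the coordinates corresponding to $\alpha_a$ and $\tau_{ab}$ in that cell are multiples of $z^{-n_a}$ and $z^{-n_a-n_b}$. The former are nonzero, by fullness. Hence $U(\infty)$ also lies in the opposite cell, $U$ is immersed at $\infty$, and its degree is $d$.
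\end{proof}

\begin{thm}\label{embedding}
If $m\geq2$, the curves $U\in\cX_d$ for which $\pi\circ U$ is a conformal minimal immersion form a dense Zariski open subset. If $m\geq3$, those for which $\pi\circ U$ is an embedding form a connected, open and dense subset of $\cX_d$.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{twistoremb} and Theorem \ref{calabi}. Let $m\geq3$, and let $U\in\cX_d$ be an embedding. We estimate the set of $\gamma\in G$ for which $\pi\circ\gamma U$ is not injective.

The pairs $(U_1,U_2)\in Z\times Z$ with $\dim(U_1\cap U_2)=m-r$ form one $G$-orbit $O_r$. Once $U_1$ and $U_1\cap U_2$ are fixed, $U_2$ depends on $\frac12r(r+1)$ complex parameters. If we also require $\pi(U_2)=\pi(U_1)$, it depends on at most $\frac12r(r-1)$. So the condition $\pi(U_1)=\pi(U_2)$ has real codimension at least $2r$ in $O_r$. By \eqref{parity}, it can hold only for even $r$.

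Consider the pairs $p\neq q$ in $M$ with $(U(p),U(q))\in O_r$. There are none for $r=0$. For $r=m$ they depend on four real parameters, and $2m-4\geq2$. For $2\leq r<m$ they depend on at most two real parameters, by Lemma \ref{bound}, and $2r-2\geq2$. Hence the set of $\gamma$ in question is semialgebraic, of real codimension at least two in $G$.

The action map $G\times\cX_d\to\cX_d$ is isomorphic to a projection. Together with Lemma \ref{twistoremb}, this shows that the curves for which $\pi\circ U$ is not an embedding form a closed semialgebraic subset of $\cX_d$ of real codimension at least two. The smooth locus of the irreducible variety $\cX_d$ is a connected manifold. It remains connected and dense when this subset is removed, and the theorem follows.
\end{proof}

Since the bound on $d$ does not depend on the conformal structure, we can let the latter vary.

\begin{cor}
Let $m\geq3$. Up to the antipodal map, any two closed orientable embedded superminimal surfaces of genus $g$ and area $4\pi d$ which are linearly full in $S^{2m}$ are isotopic through such surfaces.
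\end{cor}

\begin{proof}
As $M$ ranges over the Teichm\"uller space $\mathcal T$, the varieties $\cX_d$ form a complex analytic space $\cX\to\mathcal T$. Proposition \ref{dictionary} and the count of equations in Lemma \ref{lower} hold with parameters. So $\cX$ has dimension at least $\dim\mathcal T+2d+m^2(1-g)$ at each point. All fibres have dimension $2d+m^2(1-g)$, and hence the projection is open. The embeddings form an open subset of $\cX$, whose fibres are nonempty and connected by Theorem \ref{embedding}. As $\mathcal T$ is connected, so is this subset.
\end{proof}

\end{document}
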